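\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\title{Hall's condition and perfect matchings in highly cyclically connected regular graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Luko\v{t}ka and Rollov\'a characterised the sets $X$ of $d-1+k$ edges that meet every perfect matching of a $d$-regular cyclically $(d-1+2k)$-edge-connected graph $G$ of even order. We give a characterisation that needs only cyclic edge-connectivity $d+k$, and only for odd cuts: $G-X$ has no perfect matching if and only if it has an independent set with fewer neighbours than vertices. This is best possible and implies their theorem. It extends to a sharp bound for sets $X$ of any size, and to factors with prescribed edges.

For cubic graphs, we determine the cyclic edge-connectivity which guarantees that one of three distant paths of given length lies in a $2$-factor. We also show, for every $c\ge7$, that each vertex of a cyclically $c$-edge-connected cubic graph on more than six vertices lies on a circuit longer than $c$ in some $2$-factor.
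\end{abstract}

\section{Introduction}

A set of edges that covers each vertex of a graph exactly once is a \emph{perfect matching}. We ask which sets of edges destroy all perfect matchings of a regular graph. Throughout, $d\ge3$, and graphs may have parallel edges but no loops. The starting point is a theorem of Plesn\'ik~\cite{plesnik}.

\begin{theorem}\label{ples}
Deleting at most $d-1$ edges from a $d$-regular $(d-1)$-edge-connected graph of even order leaves a graph with a perfect matching.
\end{theorem}

For $W\subseteq V(G)$, the \emph{cut} $\partial W$ consists of the edges of $G$ with exactly one end in $W$. It is \emph{odd} if $|W|$ is odd, and \emph{cycle-separating} if both $G[W]$ and $G-W$ contain circuits. A graph is \emph{cyclically $c$-edge-connected} if all its cycle-separating cuts have at least $c$ edges. In a $d$-regular graph, the size of an odd cut has the parity of $d$.

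Cruse~\cite{cruse} showed that only odd cuts matter in Theorem~\ref{ples}. The deletion of $d$ or more edges was studied under the name of matching preclusion~\cite{cheng,lin}, and cyclic edge-connectivity has long been used for extending matchings~\cite{plummer}. The strongest result we know on our question is due to Luko\v{t}ka and Rollov\'a~\cite{LR}. It uses the \emph{leaf matching (LM) operation}, which deletes a vertex of degree $1$ and its neighbour.

\begin{theorem}[\cite{LR}]\label{LR}
Let $k\ge0$, and let $X$ be a set of $d-1+k$ edges in a $d$-regular cyclically $(d-1+2k)$-edge-connected graph $G$ of even order. Then $G-X$ lacks a perfect matching precisely when LM operations turn it into a graph with an isolated vertex, or it has an independent set of size greater than $|V(G)|/2$.
\end{theorem}

Call an independent set $I$ of a graph \emph{deficient} if its neighbourhood $N(I)$ is smaller than $I$. The absence of deficient sets is Hall's condition, which is necessary for a perfect matching. Both obstacles in Theorem~\ref{LR} violate it. Our main result says that each additional deleted edge costs only one unit of connectivity, instead of two.

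\begin{theorem}\label{main}
Let $k\ge0$, and let $G$ be a $d$-regular graph of even order whose cycle-separating odd cuts have at least $d+k$ edges. Let $X$ be a set of at most $d-1+k$ edges. Then $G-X$ has no perfect matching if and only if it has a deficient set. This happens if and only if one of the following holds:
\begin{enumerate}
\item[(i)] at most $(k-1)/(d-2)$ LM operations in $G-X$ yield an isolated vertex;
\item[(ii)] $G-X$ has an independent set of size greater than $|V(G)|/2$;
\item[(iii)] $G-X$ has a deficient set $I$ such that $\partial(I\cup N_{G-X}(I))$ is a cycle-separating odd cut of $G$ with at most $d-2+2k$ edges.
\end{enumerate}
In case (ii), the complement of the independent set induces at most $k-1$ edges.
\end{theorem}

The hypothesis of Theorem~\ref{LR} implies that of Theorem~\ref{main} (by parity if $k=0$) and excludes (iii). So Theorem~\ref{LR} follows, and it needs no assumption on even cuts. At cyclic edge-connectivity $c\ge d$, Theorem~\ref{LR} handles up to $(c+d-1)/2$ edges, while Theorem~\ref{main} handles $c-1$. The restriction on $|X|$ can be removed altogether, as follows.

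\begin{theorem}\label{range}
Let $G$ be a $d$-regular graph of even order whose cycle-separating odd cuts have at least $c\ge d$ edges. Let $X$ be any set of edges such that $G-X$ has no deficient set.
\begin{enumerate}
\item[(a)] Some matching of $G-X$ misses at most $2\lfloor |X|/c\rfloor$ vertices.
\item[(b)] If $G-X$ has no perfect matching, then $G$ has a cycle-separating odd cut $X'$ such that $|X'|\le|X|$ and $G-X'$ has no deficient set.
\end{enumerate}
\end{theorem}

Part (b) gives the exact threshold for each individual graph $G$. Hall's condition decides the problem for all sets of at most $m$ edges if and only if it is not satisfied after deleting any odd cut of at most $m$ edges.

The next theorem shows that the bounds on $|X|$ in Theorem~\ref{main} and on missed vertices in Theorem~\ref{range} are best possible. It also shows that (iii) is needed as soon as the connectivity in Theorem~\ref{LR} is lowered by one.

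\begin{theorem}\label{sharp}
\begin{enumerate}
\item[(a)] Let $c\ge d$, $c\equiv d\pmod 2$ and $p\ge1$. Some $d$-regular cyclically $c$-edge-connected graph $G$ of even order has a set $X$ of $pc$ edges such that $G-X$ has no deficient set, but each of its matchings misses at least $2p$ vertices.
\item[(b)] Let $k\ge1$. Some $d$-regular cyclically $(d-2+2k)$-edge-connected graph $G$ of even order has a set $X$ of $d-1+k$ edges such that $G-X$ has no perfect matching and neither of the obstacles of Theorem~\ref{LR}.
\end{enumerate}
\end{theorem}

The same phenomenon occurs for other factors, and without regularity. For an integer function $f$ on $V(G)$, a \emph{fractional $f$-factor} is a map $z\colon E(G)\to[0,1]$ whose sum over the edges at each vertex $v$ is $f(v)$. An \emph{$f$-factor} is such a map with values in $\{0,1\}$. We write $z(F)=\sum_{e\in F}z(e)$.

\begin{theorem}\label{factor}
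Let $z$ be a fractional $f$-factor of a graph $G$, where $\sum_v f(v)$ is even, and put $\mu=\min\{z,1-z\}$. Let $\gamma\ge1$ satisfy $\mu(K)\ge\gamma$ for all cycle-separating cuts $K$. Let $X,Y$ be disjoint sets of edges with $z(X)+(1-z)(Y)<\gamma$. If some fractional $f$-factor is $0$ on $X$ and $1$ on $Y$, then so is some $f$-factor.
\end{theorem}

For $t$-factors of a $d$-regular cyclically $c$-edge-connected graph, where $c\ge d$, $0<t<d$ and $t|V(G)|$ is even, take $z\equiv t/d$. The condition becomes $t|X|+(d-t)|Y|<c\min\{t,d-t\}$.

\bigskip

We apply Theorem~\ref{main} to two points left open in~\cite{LR} about \emph{cubic} (that is, $3$-regular) graphs. It is proved there that one of three paths of length $l$ extends to a $2$-factor, given cyclic edge-connectivity $4l-5$ and pairwise distances at least $8l-16$. We find the optimal connectivity. The cases $l=3,4$, with connectivity $5$ and $7$, are treated in~\cite{LR} even for two paths.

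\begin{theorem}\label{three}
Let $l\ge5$ and $c=2l+2\lceil l/2\rceil-5$. In a cyclically $c$-edge-connected cubic graph, among any three paths of length $l$ at pairwise distance at least $6l-12$, one lies in a $2$-factor. With $c-1$ in place of $c$ this is false, however large the distances and the number of paths.
\end{theorem}

Long circuits in $2$-factors were studied by K\"undgen and Richter~\cite{KR}. The case $c=7$ of the following statement is proved in~\cite{LR}, where it is remarked that no version for a larger integer was known.

\begin{theorem}\label{circuit}
Let $c\ge7$, and let $v$ be a vertex of a cyclically $c$-edge-connected cubic graph on more than six vertices. Then some $2$-factor has a circuit of length greater than $c$ through $v$.
\end{theorem}

We do not claim that the distance in Theorem~\ref{three} or the length in Theorem~\ref{circuit} is optimal.

Section~\ref{s2} contains the proofs of Theorems~\ref{main} and~\ref{range}, and Section~\ref{s3} that of Theorem~\ref{factor}. Cubic graphs are treated in Section~\ref{s4}. All extremal examples are built in Section~\ref{s5}.

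\section{Perfect matchings avoiding a set of edges}\label{s2}

If a nonempty set $W$ induces a forest in a $d$-regular graph, then
\begin{equation}\label{forest}
|\partial W|\ge(d-2)|W|+2\ge d.
\end{equation}
Hence, in Theorems~\ref{main} and~\ref{range}, every odd cut has at least $d$ edges.

A graph is \emph{factor-critical} if deleting any one vertex leaves a graph with a perfect matching. We use two classical results; see~\cite{LP}.

By the Gallai--Edmonds theorem, every graph $G'$ has a vertex set $A$ with the following properties. The odd components of $G'-A$ are factor-critical and the even ones have perfect matchings. The vertices of $A$ can be matched to distinct odd components. The number of odd components exceeds $|A|$ by the number of vertices missed by a maximum matching.

By the Mendelsohn--Dulmage theorem, if a subset of one class of a bipartite graph can be covered by a matching, and so can a subset of the other class, then one matching covers both subsets.

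Covering the one-vertex components, as we do next, is a standard device for fractional matchings~\cite{pulley}. Counting the edges that leave odd components is also the method of~\cite{LR}.

\begin{proof}[Proof of Theorem~\ref{range}]
Let a maximum matching of $G'=G-X$ miss $2p$ vertices. We may assume $p\ge1$. Take $A$ as above, and consider the bipartite graph of adjacencies in $G'$ between $A$ and the $|A|+2p$ odd components of $G'-A$.

The one-vertex components form an independent set of $G'$ with all its neighbours in $A$, and none of its subsets is deficient. By Hall's theorem they can be matched into $A$. So one matching of the bipartite graph covers both $A$ and all one-vertex components. Let $H_1,\dots,H_{2p}$ be the odd components that it misses. Each $H_i$ is factor-critical with more than one vertex, so it contains a circuit. The graph $G'-\bigcup_i V(H_i)$ has a perfect matching $M$.

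Every edge of $G$ leaving an odd component lies in $X$ or ends in $A$. The sizes of the cuts around all odd components therefore sum to at most $d|A|+2|X|$. The $|A|$ covered components contribute at least $d$ each, whence
\[
\sum_{i=1}^{2p}|\partial H_i|\le2|X|.
\]
As $2p\ge2$, each $\partial H_i$ is a cycle-separating odd cut. Thus $pc\le|X|$, proving (a).

For (b), let $X'$ be the smallest of these cuts, so $|X'|\le|X|$. No $H_i$ has a deficient set. Indeed, if $I$ is independent in $H_i$, there is a vertex $v\in V(H_i)\setminus I$, and a perfect matching of $H_i-v$ matches $I$ into its neighbourhood. The graphs $H_i$ and the edges of $M$ form a spanning subgraph of $G-X'$ without deficient sets. Hence $G-X'$ has none either.
\end{proof}

\begin{lemma}\label{bdry}
Let $G$ be $d$-regular, let $I$ be deficient in $G-X$, and let $W=I\cup N_{G-X}(I)$. Then $|\partial W|\le2|X|-d$.
\end{lemma}

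\begin{proof}
The edges inside $I$ and those from $I$ to $V(G)\setminus W$ lie in $X$. So $G[W]$ has at least $d|I|-|X|$ edges. As $|W|\le2|I|-1$, we get $|\partial W|\le d|W|-2(d|I|-|X|)\le2|X|-d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The first equivalence follows from Theorem~\ref{range}(a) with $c=d+k$. Each of (i)--(iii) rules out a perfect matching.

Conversely, let $I$ be a minimal deficient set of $G-X$, and put $S=N_{G-X}(I)$ and $W=I\cup S$. Minimality gives $|S|=|I|-1$, so $|W|$ is odd. By Lemma~\ref{bdry}, $|\partial W|\le d-2+2k$. We distinguish three cases.

\smallskip\noindent\underline{Case 1:} $G[W]$ is a forest.

By \eqref{forest}, $d+2(d-2)|S|\le d-2+2k$, so $|S|\le(k-1)/(d-2)$. The forest has fewer than $2|I|$ edges, so some $v\in I$ has degree at most $1$ in $G-X$. If $v$ is not isolated, apply the LM operation at $v$. It removes one vertex from each of $I$ and $S$, and the argument can be repeated. After at most $|S|$ operations an isolated vertex appears, giving (i).

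\smallskip\noindent\underline{Case 2:} $G-W$ is a forest.

This forest has odd order, so it has an independent set with more than half of its vertices. Its union with $I$ is independent in $G-X$, giving (ii).

\smallskip\noindent\underline{Case 3:} Both $G[W]$ and $G-W$ contain circuits. Then (iii) holds.

\smallskip
Finally, let $J$ be as in (ii), and let $e(\cdot)$ count induced edges of $G$. Summing degrees over $J$ and over its complement $\overline J$ gives
\begin{equation}\label{imb}
e(J)-e(\overline J)=\tfrac d2\bigl(|J|-|\overline J|\bigr)\ge d.
\end{equation}
Thus $e(\overline J)\le|X|-d\le k-1$.
\end{proof}

\section{Factors with prescribed edges}\label{s3}

We recall Tutte's theorem~\cite{tutte}. Let $f'$ be a nonnegative integer function with even sum on the vertices of a graph $G'$. For a partition $(S,T,R)$ of $V(G')$, put
\[
\eta=f'(S)-f'(T)+\sum_{v\in T}\deg_{G'-S}(v).
\]
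Let $q$ count the components $H$ of $G'[R]$ for which $f'(V(H))$ plus the number of edges between $H$ and $T$ is odd. Then $\eta-q$ is always even, and $G'$ has an $f'$-factor if and only if $\eta\ge q$ for all partitions.

\begin{proof}[Proof of Theorem~\ref{factor}]
Let $G'=G-X-Y$ and $f'(v)=f(v)-\deg_Y(v)$. By assumption $G'$ has a fractional $f'$-factor. Suppose it has no $f'$-factor. Choose a partition minimising $\eta-q$ and, subject to this, $|R|$. Then $\eta\le q-2$.

For $w\colon E(G')\to[0,1]$, let $w_v$ be the sum of $w$ over the edges at $v$. With all edge sets taken in $G'$,
\begin{multline}\label{ident}
\sum_{v\in S}w_v-\sum_{v\in T}w_v+\sum_{v\in T}\deg_{G'-S}(v)\\
=2w(E(S))+w(E(S,R))+2(1-w)(E(T))+(1-w)(E(T,R)).
\end{multline}
Taking for $w$ a fractional $f'$-factor gives $\eta\ge0$, so $q\ge2$.

Suppose that $v\in R$ has degree at most $1$ in $G'[R]$, and let $a=f'(v)-|E(\{v\},T)|$. Moving $v$ to $S$ changes $\eta$ by $a$, and moving it to $T$ changes $\eta$ by at most $1-a$. So one of the moves does not increase $\eta$. It decreases $q$ by at most one, and hence by parity does not increase $\eta-q$. This contradicts the choice of the partition. Consequently all components $H$ of $G'[R]$ contain circuits, and as $q\ge2$, each satisfies $\mu(\partial H)\ge\gamma$ in $G$.

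Give each edge of $X$ the cost $z(e)$ and each edge of $Y$ the cost $1-z(e)$. Let $\beta_v$ be the total cost at $v$, so that $\sum_v\beta_v<2\gamma$. Now let $w$ be the restriction of $z$ to $G'$. Then $|f'(v)-w_v|\le\beta_v$, and \eqref{ident} gives
\[
\eta\ge\mu(E(R,S\cup T))-\sum_{v\in S\cup T}\beta_v .
\]
Since $\mu(e)$ is at most the cost of $e$ for $e\in X\cup Y$, we also have
\[
q\gamma\le\sum_H\mu(\partial H)\le\mu(E(R,S\cup T))+\sum_{v\in R}\beta_v .
\]
Together these yield $\eta>(q-2)\gamma\ge q-2$, a contradiction.
\end{proof}

\section{Paths and circuits in $2$-factors}\label{s4}

A cyclically $c$-edge-connected cubic graph on more than six vertices has girth at least $c$ \cite[Proposition~1]{NS}. By \eqref{forest}, a cut with at most $s$ edges in such a graph, where $2\le s<c$, has a side that induces a forest on at most $s-2$ vertices. The $2$-factors containing a path $P$ are the complements of the perfect matchings of $G-E(P)$.

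The next lemma slightly sharpens one from~\cite{LR}, whose girth argument we reuse.

\begin{lemma}\label{path}
Let $m\ge4$, and let $G$ be a cyclically $\max\{7,2m-2\}$-edge-connected cubic graph on more than six vertices. If a path $P$ of length $m$ lies in no $2$-factor, then $G-E(P)$ has an independent set of size greater than $|V(G)|/2$.
\end{lemma}

\begin{proof}
Apply Theorem~\ref{main} with $k=m-2$. The connectivity excludes (iii), so it remains to exclude (i). For each inner vertex $p$ of $P$, let $p'$ be its third neighbour. The girth is at least $m+3$. Hence the vertices $p'$ are distinct and lie outside $P$, no end of $P$ is adjacent to one of them, and no vertex is adjacent to two of them.

After deleting any pairs $\{p,p'\}$ from $G-E(P)$, the remaining inner vertices of $P$ therefore have degree $1$, and all other vertices have degree at least $2$. By induction every LM operation deletes such a pair, and no isolated vertex arises.
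\end{proof}

We now prove the positive part of Theorem~\ref{three}. The comparison of two independent sets and inequality \eqref{charge} follow~\cite{LR}. The saving comes from shrinking the cut before using the connectivity.

\begin{proof}[Proof of Theorem~\ref{three}, first part]
Note that $2l<c\le3l-4$. Suppose that none of the paths $P_1,P_2,P_3$ lies in a $2$-factor, and let $J_i$ be an independent set of $G-E(P_i)$ given by Lemma~\ref{path}. By exchanging inner vertices of $P_i$ for their third neighbours, we may assume that $J_i$ contains all inner vertices.

Let $B_i$ and $A_i$ be the sets of edges induced by $J_i$ and by its complement. Then $B_i$ forms a subpath of $P_i$, and $|A_i|\le|B_i|-3$ by \eqref{imb}. Let $N_i$ consist of the edges with an end at distance at most $3l-7$ from $P_i$. The three sets $N_i$ are pairwise disjoint. We claim that, for $i\ne j$,
\begin{equation}\label{charge}
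|B_i|\le|A_i\cap N_i|+2|A_j\cap N_i|.
\end{equation}

Obtain $J_i'$ from $J_i$ by removing every second inner vertex of the path $B_i$, starting with the first. At most $|A_i|+\lceil|B_i|/2\rceil\le(c-1)/2$ edges of $G$ lie outside $\partial J_i'$. So $\partial(J_i'\Delta J_j')=\partial J_i'\,\Delta\,\partial J_j'$ has at most $c-1$ edges, and one of its sides has at most $c-3\le3l-7$ vertices. Hence the cut
\[
\partial(J_i\Delta J_j)=(A_i\cup B_i)\,\Delta\,(A_j\cup B_j)
\]
has a side $D$ with at most $3l-7$ vertices outside $P_i\cup P_j$.

Let $T$ be a component of $G[D]$ with $s=|\partial T\cap B_i|\ge1$. It meets $P_i$, so it cannot reach $P_j$, and all its vertices are within distance $3l-7$ of $P_i$. Thus $\partial T\subseteq N_i$ and $\partial T\setminus B_i\subseteq A_i\cup A_j$. We show that
\begin{equation}\label{local}
s\le|\partial T\cap A_i|+2|\partial T\cap A_j|.
\end{equation}
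This is clear if $|\partial T|\ge2s$. Otherwise $|\partial T|\le2s-1<c$. At least $3l-5>2s-3$ vertices of a shortest path from $P_i$ to $P_j$ lie outside $T$. So $T$ is the forest side of its cut, that is, a tree on at most $2s-3$ vertices.

If $s\ge3$, then $P_i$ leaves $T$ and returns along a subpath with at most $l-s+2$ edges. This closes a circuit of length at most $(l-s+2)+(2s-4)<c$, which is impossible. So $s=2$, and $T$ is a single vertex of $J_i$. Its third edge is not in $A_i$, so it is in $A_j$. This proves \eqref{local}.

The sets $\partial T$ are disjoint, and each edge of $B_i$ outside $\partial D$ lies in $A_j\cap N_i$. Summing \eqref{local} therefore gives \eqref{charge}.

Averaging \eqref{charge} over the two choices of $j$ gives $|B_i|\le\sum_{j=1}^3|A_j\cap N_i|$. Thus $\sum_i|B_i|\le\sum_j|A_j|\le\sum_j|B_j|-9$, a contradiction.
\end{proof}

The key to Theorem~\ref{circuit} is that a few deleted edges cannot force many others.

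\begin{lemma}\label{forced}
Let $r\ge2$, and let $Z$ be a set of $r$ edges in a cyclically $2r$-edge-connected cubic graph $G$ of order $n$. Suppose that $G-Z$ has a perfect matching $M$ and an independent set $I$ of size $n/2$. Then at most $2r-2$ edges lie in all perfect matchings of $G-Z$.
\end{lemma}

\begin{proof}
Each edge of $M$ has exactly one end in $I$. Form a digraph on $M$, with an arc from $e$ to $e'$ when an edge of $G-Z-M$ joins the end of $e$ in $I$ to the end of $e'$ outside $I$. List $M$ as $e_1,\dots,e_{n/2}$ so that each strong component is an interval and all arcs between components point backwards.

Suppose that $e_{i+1}$ lies in all perfect matchings of $G-Z$. Directed cycles give $M$-alternating circuits, so $e_{i+1}$ is a strong component by itself and has no loop. Consider the ends in $I$ of $e_1,\dots,e_{i+1}$. Their neighbours in $G-Z-e_{i+1}$ are exactly the other ends of $e_1,\dots,e_i$, so they form a deficient set of that graph.

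By Lemma~\ref{bdry}, a set of $2i+1$ vertices has a cut with at most $2r-1$ edges. One side of this cut has at most $2r-3$ vertices. Hence $2i+1\le2r-3$ or $n-2i-1\le2r-3$. Each inequality has at most $r-1$ solutions with $0\le i<n/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{circuit}]
Let $G$ have order $n$, and put $r=\lfloor c/2\rfloor$. By Theorem~\ref{ples}, $G$ has a $2$-factor. Suppose that in every $2$-factor the circuit through $v$ has length exactly $c$. Call a path \emph{good} if it contains $v$ and lies in a $2$-factor.

\medskip\noindent\textbf{Claim.} Adding any further edge at an end of a good path of length $r$ gives a good path.

\medskip
Let $P$ be such a path, let $u$ be one of its ends, and let $a,a'$ be the other two edges at $u$. Suppose that $P+a$ is not good. By Lemma~\ref{path}, $G-E(P)-a$ has an independent set $J$ with $|J|>n/2$. Then $J\setminus\{u\}$ is independent in $G-E(P)$ and has at least $n/2$ vertices. So Lemma~\ref{forced} applies to $Z=E(P)$.

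Every $2$-factor containing $P$ contains $P+a'$, which has $r+1>c/2$ edges. Two distinct circuits of length $c$ cannot share that many edges, since their symmetric difference would contain a circuit shorter than $c$. So all these $2$-factors contain the same circuit $C$ through $v$. As $C$ has no chord, the $c$ edges of $\partial C$ lie in all perfect matchings of $G-E(P)$. Since $c>2r-2$, this contradicts Lemma~\ref{forced} and proves the claim.

\medskip
Let $q_0q_1\cdots q_{r+1}$ be any path with $q_0=v$. Any $2$-factor provides a good path $q_{-r}\cdots q_{-1}q_0$ with $q_{-1}\ne q_1$. Add $q_1$ using the claim, drop $q_{-r}$, add $q_2$, and continue in this way. We find that $q_0\cdots q_{r+1}$ is good. It thus lies on a circuit of length $c$, and $q_{r+1}$ is at distance at most $c-r-1$ from $v$.

If $c=2r+1$, all vertices are therefore within distance $r$ of $v$, and $n\le3\cdot2^r-2$. If $c=2r$, every vertex at distance $r$ from $v$ has all three neighbours at distance $r-1$, and $n\le2^{r+1}-2$. In both cases $G$ attains the Moore bound for girth $c$.

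The only cubic graphs of girth at least $7$ that attain this bound are the Tutte--Coxeter graph and Tutte's $12$-cage (see~\cite{EJ}). Both are well known to be Hamiltonian, and their orders $30$ and $126$ exceed their girths. This is the final contradiction.
\end{proof}

\section{Extremal examples}\label{s5}

Fix $\lambda$ with $2\sqrt{d-1}<\lambda<d$. For every $g$ and all large even $n$, there is a $d$-regular graph $\Gamma$ of order $n$ and girth at least $g$ whose nontrivial eigenvalues have absolute value at most $\lambda$. Indeed, a random regular graph has the eigenvalue property with probability tending to $1$~\cite{friedman}, and the girth property with probability bounded away from $0$~\cite{wormald}.

Let $\Gamma^*$ be the bipartite double cover of $\Gamma$; it also has girth at least $g$. We use two standard eigenvalue bounds~\cite{BH}. In both graphs, $|\partial W|\ge(d-\lambda)|W|/2$ whenever $W$ has at most half of the vertices. Independent sets of $\Gamma$ have at most $\rho n$ vertices, where $\rho=\lambda/(d+\lambda)<1/2$.

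A \emph{block} arises from $\Gamma$ or $\Gamma^*$ by deleting some vertices and edges at pairwise distance at least $g$. Its vertices of degree $d-1$ are its \emph{terminals}. They are at pairwise distance at least $g-2$ in the block.

We build a $d$-regular graph $G$ from disjoint blocks by adding a forest $L$. The leaves of $L$ are all the terminals, and its other vertices are new and have degree $d$. Then $G$ has girth at least $g-2$. In each construction, the blocks' numbers of terminals and the shape of $L$ are fixed first. Then $g$ is taken large, and then $n$. Bounds written $O(1)$ are independent of $g$ and $n$.

\begin{lemma}\label{blocks}
If $|\partial W|=O(1)$ in $G$, then moving $O(1)$ vertices of blocks turns $W$ into a set $W^*$ that splits no block. Moreover, for fixed $c$, if every cut that splits no block and has blocks on both sides has at least $c$ edges, then $G$ is cyclically $c$-edge-connected.
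\end{lemma}

\begin{proof}
The part of $W$ in a block has a cut of size $O(1)$ in $\Gamma$ or $\Gamma^*$. By expansion, all but $O(1)$ vertices of the block lie on one side of $\partial W$. Moving the others to that side gives $W^*$.

Now let $|\partial W|<c$. Within each block, the moved vertices induce trees of order $O(1)$. Each tree contains at most one terminal. So it is incident with at most one edge of $L$, and with at least $d-1$ edges of its block that lie in $\partial W\setminus\partial W^*$. Hence $|\partial W^*|\le|\partial W|<c$, and all blocks lie on one side of $\partial W^*$. One side of $\partial W$ then has $O(1)$ vertices, and it induces a forest because the girth is large.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sharp}]
(a) Let $\Pi$ be a $c$-regular $c$-edge-connected graph on $2p$ vertices. For $p=1$, take $c$ parallel edges. For $p\ge2$, take a circuit with all edges of multiplicity $\lfloor c/2\rfloor$, and add its main diagonals if $c$ is odd.

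Replace each vertex of $\Pi$ by a block obtained from $\Gamma$ by deleting one vertex and $(c-d)/2$ edges. Join the terminals by a matching $L$ that copies the edges of $\Pi$, and let $X=E(L)$. Then $|X|=pc$, and $G$ is cyclically $c$-edge-connected by Lemma~\ref{blocks}. The $2p$ blocks have odd order, so each matching of $G-X$ misses at least $2p$ vertices.

Suppose that $I$ is deficient in $G-X$, and let $W=I\cup N_{G-X}(I)$. By Lemmas~\ref{bdry} and~\ref{blocks}, $W$ differs in $O(1)$ vertices from a union of $j$ blocks, for some $j$. Then
\[
jn/2-O(1)\le|W|/2<|I|\le j\rho n+O(1),
\]
so $j=0$. Thus $|W|=O(1)$ and $G[W]$ is a forest. But $G-X$ has minimum degree at least $2$, so $G[W]$ has at least $2|I|>|W|$ edges, a contradiction.

(b) Let $m=d-1+k$. Obtain the first block from $\Gamma^*$ by deleting one vertex and $2m-d$ edges. Its colour classes are $I$, with $n$ vertices and $2m$ terminals, and $S$, with $n-1$ vertices and $2m-d$ terminals. Obtain the second block from $\Gamma$ by deleting one vertex and $k-1$ edges. It has $2m-d$ terminals.

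Join the terminals of $I$ in pairs by a set $X$ of $m$ edges, and match the terminals of $S$ to those of the second block. The resulting graph has even order $3n-2$. By Lemma~\ref{blocks}, it is cyclically $(2m-d)$-edge-connected, and $2m-d=d-2+2k$.

The set $I$ is deficient in $G-X$, so there is no perfect matching. The minimum degree of $G-X$ is at least $2$, so no LM operation applies and no vertex is isolated. Finally, an independent set of $G-X$ has at most $n+\rho n+O(1)<(3n-2)/2$ vertices.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{three}, second part]
Let $d=3$, and let $N\ge3$ be odd. Form blocks $G_1,\dots,G_N$, each by deleting $l-1$ vertices from one class of $\Gamma^*$. Each block has $3l-3$ terminals, all in its other class.

For each $i$ modulo $N$, join $G_i$ to $G_{i+1}$ by $l-3$ edges, and add a new path $P_i=p_0\cdots p_l$. Give the vertices of $P_i$ degree $3$ by joining those of even index to terminals of $G_i$, and those of odd index to terminals of $G_{i+1}$. This uses $2(l-3)+(l+3)=3l-3$ terminals of each block, as required. The paths are at pairwise distance at least $g-2$.

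The part of $L$ between consecutive blocks contains $l-3+\lceil l/2\rceil=(c-1)/2$ edge-disjoint paths joining them. By Lemma~\ref{blocks}, $G$ is cyclically $(c-1)$-edge-connected.

Fix $i$. Colour each block properly in black and white, so that the terminals of $G_{i+1},G_{i+2},\dots,G_{i+N}=G_i$ are alternately white and black. As $N$ is odd, we can start and end with white. Give each path vertex the colour opposite to that of its adjacent terminals.

The black vertices induce exactly the $l$ edges of $P_i$, and the white vertices induce $l-3$ edges. By the identity in \eqref{imb}, more than half of the vertices are black. They are independent in $G-E(P_i)$, so $P_i$ lies in no $2$-factor.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BH} A. E. Brouwer, W. H. Haemers, \emph{Spectra of Graphs}, Springer, 2012.
\bibitem{cheng} E. Cheng, M. J. Lipman, L. Lipt\'ak, Matching preclusion and conditional matching preclusion for regular interconnection networks, \emph{Discrete Appl. Math.} 160 (2012).
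\bibitem{cruse} A. B. Cruse, A note on 1-factors in certain regular multigraphs, \emph{Discrete Math.} 18 (1977).
\bibitem{EJ} G. Exoo, R. Jajcay, Dynamic cage survey, \emph{Electron. J. Combin.}, DS16.
\bibitem{friedman} J. Friedman, A proof of Alon's second eigenvalue conjecture and related problems, \emph{Mem. Amer. Math. Soc.} 195 (2008).
\bibitem{KR} A. K\"undgen, R. B. Richter, On 2-factors with long cycles in cubic graphs, \emph{Ars Math. Contemp.} 4 (2011), 79--93.
\bibitem{lin} R. Lin, H. Zhang, Maximally matched and super matched regular graphs, \emph{Int. J. Comput. Math. Comput. Syst. Theory} 1 (2016).
\bibitem{LP} L. Lov\'asz, M. D. Plummer, \emph{Matching Theory}, North-Holland, 1986.
\bibitem{LR} R. Luko\v{t}ka, E. Rollov\'a, Perfect matchings in highly cyclically connected regular graphs, arXiv:1709.08891.
\bibitem{NS} R. Nedela, M. \v{S}koviera, Atoms of cyclic connectivity in cubic graphs, \emph{Math. Slovaca} 45 (1995).
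\bibitem{plesnik} J. Plesn\'ik, Connectivity of regular graphs and the existence of 1-factors, \emph{Mat. \v{C}asopis} 22 (1972).
\bibitem{plummer} M. D. Plummer, Matching extension in regular graphs, technical report, Vanderbilt University, 1989.
\bibitem{pulley} W. R. Pulleyblank, Fractional matchings and the Edmonds--Gallai theorem, \emph{Discrete Appl. Math.} 16 (1987).
\bibitem{tutte} W. T. Tutte, The factors of graphs, \emph{Canad. J. Math.} 4 (1952).
\bibitem{wormald} N. C. Wormald, Models of random regular graphs, in \emph{Surveys in Combinatorics 1999}, Cambridge University Press.
\end{thebibliography}
\end{document}
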